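\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\an}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp Strichartz estimates on warped products]{Sharp global Strichartz estimates for the Dirac equation on warped products}
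\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global-in-time Strichartz estimates without loss of angular derivatives for the Dirac equation on warped products of dimension $n\ge3$ over a closed spin manifold. The warping function is $C^2$, satisfies no smallness condition, and may grow linearly, polynomially or exponentially. In this class we determine exactly the admissible exponents for which the estimates hold. On hyperbolic space, for instance, the massive estimates hold if and only if the time exponent is at least $4$. For linear growth we also find the optimal dependence of the partial wave estimates on the angular momentum. On spherically symmetric manifolds we show that the non-trapping condition is necessary.
\end{abstract}

\maketitle

\section{The Dirac equation on warped products}

Let $\K$ be a closed Riemannian spin manifold of dimension $d=n-1\ge2$. Let $\Sigma=(0,\infty)\times\K$ carry the metric $dr^2+\varphi(r)^2d\omega_\K^2$, and let $\D$ be its massless Dirac operator. We study the equation
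\[
i\partial_tu=\D_mu,\qquad \D_m=\D+m\beta,\qquad u(0)=u_0,
\]
where $m\in\R$ and $\beta$ is a self-adjoint involution that anticommutes with $\D$. Expanding in eigenspinors of $\D_\K$ reduces $\D_m$ to the partial wave operators
\[
h_\mu=\begin{pmatrix} m&-\big(\partial_r+\frac d2\frac{\varphi'}\varphi\big)+\frac\mu\varphi\\ \big(\partial_r+\frac d2\frac{\varphi'}\varphi\big)+\frac\mu\varphi&-m\end{pmatrix}
\]
on $L^2_\varphi=L^2(\varphi^d\,dr)$, where $\pm\mu$ runs over the spectrum of $\D_\K$.

Cacciafesta and de Suzzoni proved local smoothing and local-in-time Strichartz estimates on such spaces \cite{CS1,CS2}. Global estimates are due to Ben-Artzi, Cacciafesta, de Suzzoni and Zhang \cite{BCSZ}, whose work is our starting point. Their first theorem bounds $e^{-ith_\mu}$ with a constant that grows like $|\mu|^{5/p}$, under positivity conditions on an effective potential. Their second theorem treats general data when $\K=\Sp^{n-1}$ and $\varphi=r(1+\varphi_1)$, with $\varphi_1\ge0$ and $|\varphi_1|+|r\varphi_1'|+|r^2\varphi_1''|$ small. This is their assumption \textbf{(A2)}. The data must have $a$ derivatives and $b$ angular derivatives, with $\frac1{2a}+\frac5{pb}\le1$.

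Later work removed the symmetry for small perturbations of the Euclidean metric. Cacciafesta, de Suzzoni and Meng \cite{CSM} treated short range perturbations in dimension three. Herr and Hong \cite{HH} obtained endpoint estimates for dyadically summable perturbations, following Metcalfe and Tataru \cite{MT}. These results do not cover \textbf{(A2)}, where $\varphi_1$ need not decay. Flat two-dimensional cones are studied in \cite{DYZ}. For scalar equations, estimates without loss are known on smooth non-trapping asymptotically conic \cite{HZ,ZZ} and asymptotically hyperbolic \cite{DW} manifolds, and on exact cones \cite{KG}.

Our aim is to remove the angular loss and the smallness condition, for an arbitrary cross section. We do not compare the flow with the flat one. Instead we describe the generalized eigenfunctions of $h_\mu$ uniformly in the energy and in $\mu$. Beyond the turning point they are WKB waves, whose phase depends smoothly on these two parameters however rough $\varphi$ is. The errors have bounded variation in $r$, and Minkowski's inequality removes them. The sum over $\mu$ is performed with the half-wave group of $\K$ for short times.

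Several of the tools are classical. The Liouville--Green approximation can be found in \cite{Ol}. The use of the wave group of the cross section goes back to Cheeger and Taylor \cite{CT}. A dyadic decomposition in the angle of incidence is used for boundary problems in \cite{BSS}.

\subsection{Main results}

We write $\delta=\frac12-\frac1q$ and $\gamma=\frac12+\frac1p-\frac1q$.

\begin{definition}
The triple $(p,q,m)$ is \emph{admissible} if $p\in[2,\infty]$, $q\in[2,\infty)$ and $\frac2p=(d+\nu)\delta$, where $\nu=0$ if $m=0$ and $\nu\in[0,1]$ if $m\ne0$.
\end{definition}

The values $\nu=0$ and $\nu=1$ give the wave and Schr\"odinger pairs used in \cite{BCSZ}.

\medskip
\noindent\textbf{Assumptions (H).} We have $\varphi\in C^2([0,\infty))$, $\varphi(0)=0$, $\varphi'(0)=1$, and there is $C_0\ge1$ such that
\[
\text{(H1) }\ \varphi'(r)\le C_0\varphi'(s)\ \text{ for }r\le s,\qquad
\text{(H2) }\ |\varphi\varphi''|\le C_0\varphi'^2,\qquad
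\text{(H3) }\ \varphi'\le C_0(1+\varphi).
\]

Let $\mu_0$ be the bottom of the spectrum of $|\D_\K|$. We always assume $\mu_0\ge\frac12$, which makes $\D$ essentially self-adjoint. Set
\begin{equation}\label{defR}
E(r)=\exp\Big(\mu_0\int_1^r\frac{ds}{\varphi(s)}\Big),\qquad
\RR(R)=\frac{\|\varphi^{-d/2}E\|_{L^q((0,R),\varphi^ddr)}}{\|\varphi^{-d/2}E\|_{L^2((0,R),\varphi^ddr)}}\in(0,\infty].
\end{equation}
The function $\varphi^{-d/2}E$ is the radial profile of the lowest harmonic spinor on $\Sigma$.

\begin{theorem}\label{main}
Assume \textbf{(H)} and let $(p,q,m)$ be admissible. Consider the estimate
\begin{equation}\label{str}
\|e^{-it\D_m}u_0\|_{L^p(\R,L^q(\Sigma))}\le C\|\an{\D}^\gamma u_0\|_{L^2(\Sigma)}.
\end{equation}
\begin{enumerate}
\item[(i)] If $m=0$, then \eqref{str} holds if and only if $\mu_0>\frac d2-\frac nq$.
\item[(ii)] If $m\ne0$, then \eqref{str} holds if and only if $\sup_{R\ge1}R^{2/p}\RR(R)<\infty$.
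\end{enumerate}
\end{theorem}

The exponent $\gamma$ is the Euclidean one, and $p=2$ is allowed. The condition in (i) says that $\RR$ is finite. It always holds on the sphere, where $\mu_0=d/2$, and for $\nu=1$ it follows from $\mu_0>\frac12$. The condition in (ii) can be made explicit.

\begin{corollary}\label{cor}
Assume \textbf{(H)}. Let $(p,q,m)$ be admissible with $m\ne0$ and $\mu_0>\frac d2-\frac nq$. Let $\kappa_-$ and $\kappa_+$, with values in $(0,\infty]$, be the lower and upper limits of $\varphi(r)/r$ at infinity. Then \eqref{str} holds if $p\ge4$ or if $\frac2p<\frac12+\frac{\mu_0}{\kappa_+}$. It fails if $\frac2p>\frac12+\frac{\mu_0}{\kappa_-}$.
\end{corollary}

On a single partial wave, the optimal constant is a negative power of $|\mu|$.

\begin{theorem}\label{partial}
Assume \textbf{(H)} with $\varphi'$ bounded, and let $(p,q,m)$ be admissible. For $|\mu|$ large, the best constant in
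\[
\|e^{-ith_\mu}v_0\|_{L^p(\R,L^q_\varphi)}\le C_\mu\|\an{h_\mu}^\gamma v_0\|_{L^2_\varphi}
\]
satisfies $C_\mu\sim|\mu|^{\frac1p-(n-\frac12)\delta}$. The exponent is $-\frac n{(n-1)p}$ if $\nu=0$, and $-\frac{n-1}{np}$ if $\nu=1$.
\end{theorem}

In the norms of \cite{BCSZ}, our result for general data reads as follows.

\begin{theorem}\label{sphere}
Let $\K=\Sp^{n-1}$. Let $\varphi$ be smooth and odd, with $\varphi'(0)=1$, $\inf\varphi'>0$, and $\varphi'$, $r\varphi''$ bounded. If $m\neq0$, assume also that $\kappa_+<n-1$. Then, for every admissible triple,
\[
\Big\|\Big(\frac{\varphi(r)}r\Big)^{\frac{n-1}2(1-\frac2q)}e^{-it\D_m}u_0\Big\|_{L^p(\R,W^{1/q-1/p,q}(\Sigma))}\le C\|u_0\|_{H^{1/2}(\Sigma)}.
\]
\end{theorem}

\begin{remark}
Assumption \textbf{(A2)}, with any smallness constant below $1$, implies these hypotheses. The second theorem of \cite{BCSZ} therefore holds with $a=\frac12$ and $b=0$. The bound $n-1$ cannot be raised: by Corollary \ref{cor}, the massive estimate \eqref{str} with $p=2$ fails when $\kappa_->n-1$.
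\end{remark}

\begin{remark}
Theorem \ref{partial} measures regularity with powers of $h_\mu$, which is the normalization compatible with summation in $\mu$. The first theorem of \cite{BCSZ} uses radial Sobolev norms instead. We make no claim about those norms for the finitely many modes with $|\mu|\le\frac d2-\frac nq$, for which $L^q$ estimates are false.
\end{remark}

\subsection{Admissible manifolds: discussion}

When $\varphi'$ is bounded, \textbf{(H)} only asks that $\inf\varphi'>0$ and that $r\varphi''$ be bounded. The quotient $\varphi(r)/r$ need not have a limit.

Assumptions \textbf{(H)} also hold for $\varphi=\sinh r$ and $\varphi=r+\dots+r^k$ with $k\ge2$. These are the examples left open in the appendix of \cite{BCSZ}. For them, with $\K=\Sp^{n-1}$, all the massless estimates hold, and the massive ones hold exactly when $p\ge4$. The failure for $p<4$ is caused by a threshold resonance, namely the boundedness of $E$. It occurs locally in space and at low frequency, so no weight or loss of derivatives can repair it. A massive threshold effect also appears for Aharonov--Bohm fields \cite{CDYZ}.

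The lower bound $\inf\varphi'>0$ contained in (H1) is a non-trapping condition. It cannot be dropped.

\begin{proposition}\label{trap}
Let $\K=\Sp^{n-1}$. Let $\varphi\in C^2([0,\infty))$ be positive on $(0,\infty)$, with $\varphi(0)=0$ and $\varphi'(0)=1$, and let it satisfy {\rm(H2)} for large $r$. If \eqref{str} holds for one admissible triple with $\nu=0$ and $q>2$, then $\inf\varphi'>0$. In particular, if $\varphi'$ is bounded, the massless estimates hold if and only if $\inf\varphi'>0$.
\end{proposition}

We do not prove this converse for other cross sections. Nor do we treat unbounded $\varphi'$ that violate (H1).

Section \ref{setup} contains the separation of variables. Section \ref{model} proves Strichartz estimates for the WKB flows, and Section \ref{proofs} transfers them to the exact flow. Theorems \ref{partial} and \ref{sphere} are proved in Section \ref{linear}, and Proposition \ref{trap} in the appendix.

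\subsection{Notations}

Implicit constants may depend on $\varphi,\K,m,p,q$, and $N$ denotes an arbitrarily large integer. The case $q=2$ is trivial, so we assume $q>2$, and hence $p<\infty$. As in \cite{BCSZ}, the spaces $W^{s,q}(\Sigma)$ with $|s|\le1$ are obtained from $L^q$ and $W^{1,q}$ by complex interpolation and duality.

We put $W=1/\varphi$ and $\tau(\lambda)=\sqrt{m^2+\lambda^2}$. We fix $\chi_0\in C_c^\infty(\frac12,2)$ with $\sum_j\chi_0(2^{-j}\cdot)=1$ on $(0,\infty)$. Given a frequency $\lambda_0>0$, we write $v=\tau'(\lambda_0)$ and
\[
\CC(\lambda_0)=\lambda_0^{n\delta}(\lambda_0v)^{-1/p}\an{\lambda_0}^{\nu\delta}\lesssim\an{\lambda_0}^\gamma.
\]
By (H1), $\varphi'\ge1/C_0$ and $W\le C_0/r$. By (H2), $\varphi'(r)\sim\varphi'(s)$ whenever $\varphi(r)\sim\varphi(s)$.

\section{The setup: separation of variables and generalized eigenfunctions}\label{setup}

\subsection{The separation of variables}

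Spinors on $\Sigma$ can be regarded as $r$-dependent sections of a Hermitian bundle over $\K$. By \cite[Section 2.1]{BCSZ},
\begin{equation}\label{polar}
\varphi^{d/2}\D\varphi^{-d/2}=\Gamma(\partial_r-WA).
\end{equation}
Here $\Gamma$ is a unitary bundle map with $\Gamma^2=-1$. The operator $A$ is self-adjoint on $\K$ and anticommutes with $\Gamma$, and $A^2$ is a sum of copies of $\D_\K^2$. If $A\psi=\mu\psi$ with $\mu>0$, then $\D$ acts on $\varphi^{-d/2}(f\psi-g\Gamma\psi)$ as
\[
\mathbf d_\mu=\begin{pmatrix}0&\partial_r+\mu W\\-\partial_r+\mu W&0\end{pmatrix},\qquad
\mathbf d_\mu^2=\begin{pmatrix}H_\mu&0\\0&H_{-\mu}\end{pmatrix},\qquad H_\mu=-\partial_r^2+\mu^2W^2+\mu W'.
\]
Since $W-1/r$ is bounded near $0$ and $\mu\ge\frac12$, the operator $\mathbf d_\mu$ is in the limit point case at $0$, as it is at infinity.

We have $|\D_m|=\tau(|\D|)$. Splitting the data with the spectral projections of $\D_m$ and reversing time, we see that \eqref{str} is equivalent to the same estimate for $e^{-it\tau(|\D|)}$. The same remark applies to $h_\mu$. From now on we work with this half Klein--Gordon flow.

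\subsection{Generalized eigenfunctions}

For $\mu\ge\frac12$ and $\lambda>0$, put
\[
y=\frac\mu\lambda,\qquad z=\frac y{\varphi(r)},\qquad \xi=\sqrt{1-z^2}\ \ (z<1),\qquad E_\mu(r)=\exp\Big(\mu\int_1^rW\Big).
\]
Let $F=(f,g)$ be a real solution of $\mathbf d_\mu F=\lambda F$ that is square integrable near $0$, with $f>0$ there. As $r\to0$, we have $f\sim r^\mu$ and $g/f=(1+o(1))\lambda r/(2\mu+1)$. The functions $F_\pm=(f\pm g)/\sqrt2$ satisfy
\begin{equation}\label{Fpm}
F_+'=\lambda(z+1)F_-,\qquad F_-'=\lambda(z-1)F_+.
\end{equation}
Where $z<1$, set $Z=\xi^{-1/2}(\sqrt{1-z}\,F_+-i\sqrt{1+z}\,F_-)$. Let $e$ denote either $f$ or $g$. A direct computation gives
\begin{equation}\label{Z}
Z'=i\lambda\xi Z-\frac{z'}{2\xi^2}\bar Z,\qquad e=\xi^{-1/2}\Re(wZ),\qquad w=\frac{\sqrt{1+z}\pm i\sqrt{1-z}}{\sqrt2},
\end{equation}
with the upper sign for $e=f$. Since $z$ decreases to $0$, the modulus $|Z|$ has a positive limit at infinity. We normalize $F$ so that this limit is $1$.

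\begin{lemma}\label{ode}
\begin{enumerate}
\item[(a)] For each $z_1<1$, we have $|Z|\sim|F|\sim1$ on $\{z\le z_1\}$, uniformly in $\lambda$ and $\mu$.
\item[(b)] On $\{z\ge1\}$, the functions $F_\pm$ are non-negative and increasing, and $(\log|F|)'\ge\lambda\sqrt{z^2-1}$.
\item[(c)] Let $\mu$ be bounded and $R\sim1/\lambda$. On $(0,R]$ we have $|F|\sim E_\mu/E_\mu(R)$ and $|(F/E_\mu)'|\lesssim\lambda/E_\mu(R)$. Moreover, $f\ge|F|\cos(\lambda r)$ for $\lambda r\le\pi/2$.
\item[(d)] The map $c\mapsto\sqrt{2/\pi}\int_0^\infty e(r,\lambda)c(\lambda)\,d\lambda$ is unitary on $L^2(0,\infty)$. It turns multiplication by $\lambda^2$ into $H_\mu$ if $e=f$, and into $H_{-\mu}$ if $e=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $|(\log|Z|)'|\le|z'|/(2\xi^2)$. For (b) and (c), write $F=|F|(\cos\alpha,\sin\alpha)$ with $\alpha(0+)=0$. Then $\alpha>0$ and
\[
\alpha'=\lambda(1-z\sin2\alpha),\qquad(\log|F|)'=\mu W\cos2\alpha.
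\]
On $\{z>1\}$ the function $\frac12\arcsin(1/z)$ has positive derivative and starts above $\alpha$. At a point of contact $\alpha'$ would vanish, so this function stays above $\alpha$. Together with \eqref{Fpm}, this proves (b).

Next, $\alpha\le\lambda r$ for $\lambda r\le\pi/2$, which gives the last claim of (c). By (a) and $W\lesssim1/r$, we have $|F|\sim1$ for $r\sim1/\lambda$. Also $|(\log(|F|/E_\mu))'|\lesssim\lambda^2r$, which gives the first claim. The second follows from
\[
(f/E_\mu)'=-\lambda g/E_\mu,\qquad (g/E_\mu)'=(\lambda f-2\mu Wg)/E_\mu,\qquad |g|\le\lambda r|F|.
\]

Part (d) is the Weyl--Titchmarsh expansion \cite{We}; we recall how the normalization arises. Let $F^0$ be the regular solution normalized at the origin. If $W$ is replaced by $W1_{r<R}$, the operator is free beyond $R$, and its spectral measure is $\pi^{-1}|F^0(R,\lambda)|^{-2}d\lambda$. As $R\to\infty$, these operators converge in the norm resolvent sense. By \eqref{Z}, the densities converge locally uniformly on $\lambda\ne0$. Zero is not an eigenvalue, because $(E_\mu,0)\notin L^2$. The symmetry $(f,g,\lambda)\mapsto(f,-g,-\lambda)$ then gives (d).
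\end{proof}

\subsection{Frequency blocks}

We use the following classical facts about the Laplace-type operator $A^2$. They follow from the Hadamard parametrix, stationary phase and the pseudodifferential calculus. See \cite{So,BGT}, and \cite{BGP} for the parametrix on bundles.

There is $\theta_0>0$ with the following property. Let $\chi_1\in C_c^\infty(0,\infty)$ and $L\gtrsim1$. The kernel $k_L(\theta,\omega,\omega')$ of $\chi_1(|A|/L)e^{i\theta|A|}$ is $O(L^d)$ for all $\theta$, and
\begin{equation}\label{kL}
|k_L|\lesssim L^d(1+L|\theta|)^{-\frac{d-1}2}\big(1+L\big||\theta|-\operatorname{dist}(\omega,\omega')\big|\big)^{-2}\qquad\text{for }|\theta|\le\theta_0.
\end{equation}
Moreover, $\chi_1(|A|/L):L^2\to L^q$ has norm $O(L^{d\delta})$, and
\begin{equation}\label{LPK}
\|\psi\|_{L^q(\K)}\lesssim\Big(\sum_j\|\chi_0(2^{-j}|A|)\psi\|_{L^q(\K)}^2\Big)^{1/2}.
\end{equation}

Let $\eta>0$ be a small constant, fixed in Section \ref{model}. A \emph{block} is a set
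\[
\Omega=\{(\lambda,\mu):\lambda_0\le\lambda\le2\lambda_0,\ \ y_0\le\mu/\lambda\le(1+\eta)y_0\},\qquad L:=\lambda_0y_0\gtrsim1.
\]
Each dyadic rectangle in $(\lambda,\mu)$ is covered by $O(1)$ blocks. Given a block, define
\[
x(r)=\frac{\varphi(r)}{y_0},\qquad x(r_0)=1,\qquad x(r_1)=1+3\eta,\qquad\rho=\frac{y_0}{\varphi'(r_0)},\qquad\hbar=\frac1{\lambda_0\rho}=\frac{\varphi'(r_0)}L.
\]
Where $x\sim1$, we have $x'\sim-z'\sim\rho^{-1}$ and $|z''|\lesssim\rho^{-2}$.

Let $(\psi_j)$ be an orthonormal eigenbasis of $A$, and let $\mu_j$ be the moduli of the eigenvalues. For a function $a(r,\lambda,\mu)$ and $c=(c_j(\lambda))\in\ell^2L^2$, put
\[
T_ac(t,r,\omega)=\varphi(r)^{-d/2}\sum_j\int e^{-it\tau(\lambda)}a(r,\lambda,\mu_j)c_j(\lambda)\,d\lambda\ \psi_j(\omega).
\]
We denote by $\|a\|_*$ the norm of $T_a:\ell^2L^2\to L^pL^q$ on data supported in $(\lambda,\mu_j)\in\Omega$. By Lemma \ref{ode}(d), after separating the two signs of $A$, the flow on a block is controlled by $\|e\|_*$.

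\begin{lemma}\label{transfer}
Let $I$ be an interval, let $r_I\in I$, and let $\mm(r,\lambda,\mu)$ be locally Lipschitz in $r$. Then
\begin{equation}\label{tr}
\|1_I\mm a\|_*\le\Big(\sup_\Omega|\mm(r_I)|+\int_I\sup_\Omega|\partial_r\mm|\,dr\Big)\|1_Ia\|_*.
\end{equation}
If $a$ depends only on $r$, then
\begin{equation}\label{bern}
\|a\|_*\lesssim\lambda_0^{1/2}(\lambda_0v)^{-1/p}\big\|(L/\varphi)^{d\delta}a\big\|_{L^q(dr)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mm(r)=\mm(r_I)+\int_{r_I}^r\partial_s\mm\,ds$. For fixed $s$, the function $\partial_s\mm$ is a multiplier on the data, and a cutoff in $r$ does not increase the norm. Minkowski's inequality gives \eqref{tr}.

For \eqref{bern}, we have $T_ac=\varphi^{-d/2}a(r)G(t,\omega)$, with $\|G\|_{L^\infty L^2(\K)}\lesssim\lambda_0^{1/2}\|c\|$ and $\|G\|_{L^2L^2(\K)}\lesssim v^{-1/2}\|c\|$. We interpolate and apply the $L^2\to L^q$ bound on $\K$.
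\end{proof}

We shall also use that, since $p,q\ge2$, functions $u_k$ whose supports in $r$ have bounded overlap satisfy
\begin{equation}\label{overlap}
\Big\|\sum u_k\Big\|_{L^pL^q}^2\lesssim\sum\|u_k\|_{L^pL^q}^2.
\end{equation}

\section{Strichartz estimates for the WKB flows}\label{model}

Call $I_0=\{\frac12\le x\le1+3\eta\}$ the \emph{turning zone}. By (H1),
\[
\int_{r'}^ry\varphi^{-2}\xi^{-1}ds\le C_0\big(\arcsin z(r')-\arcsin z(r)\big).
\]
We can therefore fix $\eta$ small, and divide $[r_1,\infty)$ into a fixed number of \emph{outer zones} $I_1,\dots,I_{k_0}$, so that
\begin{equation}\label{travel}
\int_{r'}^ry\varphi^{-2}\xi^{-1}ds\le\theta_0/2
\end{equation}
whenever $r'\le r$ lie in the same zone, $z(r')<1$, and $1-\eta\le y/y_0\le1+2\eta$.

Put $\sigma_0=M\hbar^{1/3}$, where $M$ is a large constant fixed in Subsection \ref{turning}. Take $\hbar_0$ so small that $M^2\hbar_0^{2/3}\ll\eta$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The cutoff $\chi(\xi/\sigma_0)$ is understood to vanish for $z\ge1$. Define
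\[
a=e^{i\lambda S(r,y)}b(r,y),\qquad S=\int_{r_1}^r\xi(s,y)\,ds,\qquad
b=\begin{cases}\xi^{-1/2}w&\text{for }r\ge r_1,\\ \xi^{-1/2}w\,\chi(\xi/\sigma_0)&\text{on }I_0.\end{cases}
\]

\begin{proposition}\label{wkb}
We have $\|1_{I_k}a\|_*+\|1_{I_k}\bar a\|_*\lesssim\CC(\lambda_0)$ for $k\ge1$. The same bound holds for $k=0$ if $\hbar\le\hbar_0$.
\end{proposition}

We treat $a$, the case of $\bar a$ being identical. Multiply $a$ by smooth cutoffs in $y/y_0\in(1-\eta,1+2\eta)$ and $\lambda/\lambda_0\in(\frac12,4)$ that equal $1$ on $\Omega$. Let $U(t)$ be the resulting operator $1_{I_k}T_a$ at time $t$, acting on all of $\ell^2L^2$. Put
\[
\T=\lambda_0v|t|,\qquad\Lambda=(1+\lambda_0^2\tau''(\lambda_0)|t|)^{-1/2}\ge(1+\T)^{-1/2}.
\]
We shall prove that
\begin{equation}\label{KT}
\|U(t)\|_{\ell^2L^2\to L^2}\lesssim1,\qquad\|U(t+t')U(t')^*\|_{L^1\to L^\infty}\lesssim\lambda_0^n\Lambda(1+\T)^{-d/2}.
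\end{equation}
If $m\neq0$, then $\lambda_0^2\tau''(\lambda_0)|t|\sim\T/\an{\lambda_0}^2$. So in all cases the last bound is at most a constant times $\lambda_0^n\an{\lambda_0}^\nu\T^{-(d+\nu)/2}$.

The theorem of Keel and Tao \cite{KT} states that an energy bound and a dispersive bound $B|t|^{-(d+\nu)/2}$ imply an $L^pL^q$ bound $O(B^\delta)$, whenever $\frac2p=(d+\nu)\delta$, $p\ge2$ and $q<\infty$. Hence \eqref{KT} proves the proposition.

\subsection{The energy estimate}

It suffices to fix $\mu$ and bound $\V c=\int a\,c\,d\lambda$ in $L^2(I_k,dr)$. The kernel of $\V\V^*$ is an integral in $\lambda$ whose phase $\int_{r'}^r\sqrt{\lambda^2-\mu^2W^2}\,ds$ has derivative $\int_{r'}^r\xi^{-1}ds$. In an outer zone $\xi\sim1$, so the kernel is $O(\lambda_0(1+\lambda_0|r-r'|)^{-2})$ and Schur's test applies.

In the turning zone write $\V=\sum_\sigma\V_\sigma$ by inserting $\chi_0(\xi/\sigma)$, with $\sigma$ dyadic and $\sigma_0\lesssim\sigma\lesssim\sqrt\eta$. The amplitude of $\V_\sigma$ is $O(\sigma^{-1/2})$. For fixed $r$ it is supported in a $\lambda$-interval of length $O(\lambda_0\sigma^2)$, and it is smooth at that scale. We call such amplitudes \emph{of class $\sigma$}.

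Let $\sigma'\le\sigma$. Since $\xi^2$ increases at a rate comparable to $\rho^{-1}$, we have $|\int_{r'}^r\xi^{-1}ds|\sim|r-r'|/\sigma$. The kernel of $\V_\sigma\V_{\sigma'}^*$ is thus bounded by a constant times
\[
\lambda_0\sigma'^{3/2}\sigma^{-1/2}(1+\lambda_0\sigma'^2|r-r'|/\sigma)^{-2}.
\]
If $\sigma'\ll\sigma$, it is supported in $|r-r'|\sim\rho\sigma^2$. Schur's test and $\sigma'^3\gtrsim\hbar$ give $\|\V_\sigma\V_{\sigma'}^*\|\lesssim(\sigma'/\sigma)^{1/2}$. In particular, every amplitude of class $\sigma$ defines a bounded operator.

Discard the $O(1)$ largest values of $\sigma$, so that the remaining amplitudes vanish at $r_1$. Differentiation in $r$ gives
\[
\partial_r\V_{\sigma'}=\lambda_0\sigma'\V^{(1)}_{\sigma'},\qquad\V_\sigma=(\lambda_0\sigma)^{-1}\partial_r\V_\sigma^{(2)}+\hbar\sigma^{-3}\V_\sigma^{(3)},
\]
where the new operators have amplitudes of the class indicated. One integration by parts yields $\|\V_\sigma^*\V_{\sigma'}\|\lesssim\sigma'/\sigma+\hbar\sigma^{-3}\lesssim\sigma'/\sigma$. The Cotlar--Stein lemma now proves the first bound in \eqref{KT}.

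\subsection{Oscillatory integrals}

\begin{lemma}\label{osc}
Let $\zeta\in C_c^\infty(\frac12,4)$. Let $B$ be supported in an interval $J$ of length $O(l)$, with $|B^{(j)}|\lesssim B_0l^{-j}$. For real $\Phi$, the integral
\begin{equation}\label{J}
\J=\iint e^{i(-t\tau(\lambda_0\lambda)+\lambda\Phi(y))}B(y)\zeta(\lambda)\,d\lambda\,dy
\end{equation}
is $O(B_0l\Lambda)$. Moreover, the following bounds hold.
\begin{enumerate}
\item[(a)] If $|\Phi|\ll\T$ on $J$, then $|\J|\lesssim B_0l(1+\T)^{-N}$.
\item[(b)] If $|\Phi'|\gtrsim P$ and $|\Phi^{(j+1)}|\lesssim Pl^{-j}$ on $J$ for $j\ge1$, then $|\J|\lesssim B_0l\Lambda(1+Pl)^{-N}$.
\item[(c)] If $|\Phi''|\gtrsim P$ on $J$, then $|\J|\lesssim B_0\Lambda P^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By van der Corput's lemma, $\int e^{i(-t\tau(\lambda_0\lambda)+\lambda s)}\lambda^{-j}\zeta\,d\lambda=O(\Lambda)$ uniformly in $s$. This gives the first claim. For (a), integrate by parts in $\lambda$. For (b), integrate by parts in $y$, which only produces powers of $\lambda$, and then integrate in $\lambda$.

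For (c), the set $\{|\Phi'|\le P^{1/2}\}$ is an interval of length $O(P^{-1/2})$. On each complementary interval $\Phi'$ is monotone, so $B/\Phi'$ has supremum and total variation $O(B_0P^{-1/2})$. We integrate by parts once there, and again integrate in $\lambda$ last.
\end{proof}

\subsection{The dispersive estimate}

Fix $r'\le r$ in one zone; the case $r'>r$ follows by taking adjoints. The kernel of $U(t+t')U(t')^*$ is $(\varphi(r)\varphi(r'))^{-d/2}$ times the kernel of a function of $|A|$ supported in $|A|\sim L$. Apply Fourier inversion to this function, and rescale $\lambda$ by $\lambda_0$ and $y$ by $y_0$. The kernel becomes
\begin{equation}\label{kernel}
\frac{\lambda_0L}{2\pi}(\varphi(r)\varphi(r'))^{-d/2}\int_\R\J(\theta)\,k_L(\theta,\omega,\omega')\,d\theta.
\end{equation}
Here $\J(\theta)$ has the form \eqref{J}, the amplitude $B$ is $b(r,y)\bar b(r',y)$ times a cutoff, and
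\[
\Phi=\lambda_0\int_{r'}^r\xi\,ds-Yy,\qquad Y=L\theta,\qquad\xi=\sqrt{1-y^2/x(s)^2}.
\]
Thus
\[
-\Phi'=Y+\Theta,\qquad\Theta=\lambda_0y\int_{r'}^r\frac{ds}{x^2\xi},\qquad-\Phi''=\lambda_0\int_{r'}^r\frac{ds}{x^2\xi^3}.
\]
By \eqref{travel}, $0\le\Theta\le L\theta_0/2$. Put $X=\T/(x(r)x(r'))$. We claim that, for a small constant $c>0$,
\begin{equation}\label{claim}
|\J(\theta)|\lesssim\begin{cases}\Lambda(1+X)^{-1/2}&\text{if }cX\le|Y|\le L\theta_0,\\ \Lambda(1+X+|Y|)^{-N}&\text{otherwise.}\end{cases}
\end{equation}
In the first range, \eqref{kL} shows that the integral of $|k_L|$ is $O(L^{d-1}(1+X)^{-(d-1)/2})$. Elsewhere we use $|k_L|\lesssim L^d$. So \eqref{claim} bounds \eqref{kernel} by a constant times
\[
\lambda_0L^d(\varphi(r)\varphi(r'))^{-d/2}\Lambda(1+X)^{-d/2}=\lambda_0^n\Lambda\,(x(r)x(r')+\T)^{-d/2}.
\]
Since $x\ge\frac12$, this is the second bound in \eqref{KT}. It remains to prove \eqref{claim}.

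\medskip
\noindent\emph{Outer zones.} Here $B_0\sim l\sim1$. Put $G=\lambda_0\int_{r'}^rx^{-2}ds$. Then $\Theta\sim|\Phi''|\sim G$, and the higher derivatives of $\Phi$ are $O(G)$. We also have
\begin{equation}\label{jacobi}
x(r)x(r')G\gtrsim\lambda_0(r-r').
\end{equation}
This is clear if $\varphi(r)\le2\varphi(r')$. Otherwise $\int_{r'}^r\varphi^{-2}\gtrsim1/(\varphi(r')\varphi'(r'))$, while $\varphi(r)\gtrsim\varphi'(r')(r-r')$ by (H1).

If $\T\gg\lambda_0(r-r')+|Y|$, Lemma \ref{osc}(a) gives \eqref{claim}. If not, then $X\lesssim G+|Y|$ by \eqref{jacobi}. When $|Y|\le\frac12\min\Theta$ or $|Y|\ge2\max\Theta$, we apply (b) with $P=G+|Y|$. In the remaining case $X\lesssim G\sim|Y|<L\theta_0$, and we apply (c) or the trivial bound.

\medskip
\noindent\emph{Turning zone.} Here $X\sim\T$. Write $\J=\sum_\sigma\J_\sigma$ by inserting $\chi_0(\xi(r',y)/\sigma)$, and set
\[
D=\frac{r-r'}\rho,\qquad\bar\sigma=\sqrt{\sigma^2+D},\qquad\ell=\frac D{\hbar\bar\sigma}.
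\]
On the support of $\J_\sigma$ we have $\xi(s,y)^2\sim\sigma^2+(s-r')/\rho$. Therefore $l=\sigma^2$, $B_0=(\sigma\bar\sigma)^{-1/2}$, $B_0l\le\sigma$, and
\[
\lambda_0\int_{r'}^r\xi\,ds\lesssim\bar\sigma^2\ell,\qquad\Theta\sim\ell,\qquad|\Phi''|\sim\frac\ell{\sigma\bar\sigma},\qquad|\Phi^{(j+2)}|\lesssim\sigma^{-2j}\frac\ell{\sigma\bar\sigma}.
\]
The pieces with $\T\gg\bar\sigma^2\ell+|Y|$ are $O(\sigma(1+\T)^{-N})$ by (a), and their sum satisfies \eqref{claim}. For the other pieces $\T\lesssim\bar\sigma^2\ell+|Y|$, and we distinguish three cases.

\emph{Case 1: $|Y|<cX$.} Then $\T\lesssim\bar\sigma^2\ell\lesssim\ell$, so $|\Phi'|\gtrsim\ell$. If $D\le\sigma^2$, then $\ell\sigma^2\gtrsim\T$. If $D>\sigma^2$, then
\[
\ell\sigma^2\sim\bar\sigma\sigma^2/\hbar\gtrsim\bar\sigma\hbar^{-1/3}\sim(\bar\sigma^2\ell)^{1/3}\gtrsim\T^{1/3}.
\]
In both situations (b) gives $|\J_\sigma|\lesssim\sigma\Lambda(1+\T)^{-N}$.

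\emph{Case 2: $|Y|>L\theta_0$.} Then $|\Phi'|\ge|Y|/2$. Since $L\gtrsim1/\hbar$, we also have $\T\lesssim|Y|$ and $|Y|\sigma^2\gtrsim|Y|^{1/3}$. So (b) gives $|\J_\sigma|\lesssim\sigma\Lambda(1+|Y|)^{-N}$.

\emph{Case 3: $cX\le|Y|\le L\theta_0$.} By the trivial bound we may assume $|Y|\ge1$. It suffices to show that $\sum|\J_\sigma|\lesssim\Lambda|Y|^{-1/2}$. By (b), the pieces with $\ell\ll|Y|$ contribute at most
\[
C\Lambda\sum_\sigma\sigma(1+|Y|\sigma^2)^{-1}\lesssim\Lambda|Y|^{-1/2}.
\]
Each piece with $\ell\gtrsim|Y|$ is $O(\Lambda\ell^{-1/2})$ by (c). To sum these pieces, note that $\Phi'$ is strictly monotone on $0<y<x(r')$. So, for all but $O(1)$ values of $\sigma$, it has no zero in $\{\sigma/4\le\xi(r',y)\le4\sigma\}$. For these $\sigma$ we have $|\Phi'|\gtrsim\ell\sigma/\bar\sigma$ on the support, and (b) gives
\[
|\J_\sigma|\lesssim\Lambda\ell^{-1/2}\frac{n_\sigma^{1/2}}{1+n_\sigma},\qquad n_\sigma=\frac{\ell\sigma^3}{\bar\sigma}=\frac{D\sigma^3}{\hbar(\sigma^2+D)}.
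\]
Since $n_{2\sigma}\ge2n_\sigma$, the sum is $O(\Lambda|Y|^{-1/2})$. This proves \eqref{claim}, and with it Proposition \ref{wkb}.

\section{Strichartz estimates for the exact flow}\label{proofs}

\subsection{The outer zones}

By \eqref{Z}, we have $e=\Re(a\mathcal A)$ for $r\ge r_1$, where $\mathcal A=e^{-i\lambda S}Z$. Here $|\mathcal A|\sim1$ and $|\partial_r\mathcal A|\lesssim y_0\varphi'/\varphi^2$, and the last function has integral at most $1$ over $[r_1,\infty)$. So \eqref{tr} and Proposition \ref{wkb} give, for every block,
\begin{equation}\label{outer}
\|1_{r\ge r_1}e\|_*\lesssim\CC(\lambda_0).
\end{equation}

\subsection{The turning zone}\label{turning}

\begin{proposition}\label{turn}
If $\hbar\le\hbar_0$, then $\|1_{I_0}e\|_*\lesssim\CC(\lambda_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the oscillatory part.} Put $\epsilon=z'/(4\lambda\xi^3)$. Then $|\epsilon|\lesssim\hbar\xi^{-3}$ and $|\epsilon'|\lesssim\hbar\rho^{-1}\xi^{-5}$. Fix $M$ so large that $|\epsilon|\le\frac12$ for $\xi\ge\sigma_0/4$. By \eqref{Z}, the function $\tilde Z=Z+i\epsilon\bar Z$ satisfies
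\[
\tilde Z'-i\lambda\xi\tilde Z=i\epsilon'\bar Z-i\epsilon\frac{z'}{2\xi^2}Z=O(\hbar\rho^{-1}\xi^{-5}|\tilde Z|).
\]
Also $Z=(\tilde Z-i\epsilon\overline{\tilde Z})/(1-\epsilon^2)$, so that
\[
\chi(\xi/\sigma_0)e=\Re(a\mathcal B),\qquad\mathcal B=e^{-i\lambda S}\tilde Z\,\frac{1+i\epsilon\bar w^2}{1-\epsilon^2}.
\]
Let $\mathcal B_0=\tilde Z(r_1)$. On $\xi\ge\sigma_0/4$, Gronwall's lemma gives
\begin{equation}\label{B}
|Z|+|\mathcal B_0|\lesssim1,\qquad|\mathcal B-\mathcal B_0|\lesssim\hbar\xi^{-3},\qquad|\partial_r\mathcal B|\lesssim\hbar\rho^{-1}\xi^{-5}.
\end{equation}
The term $a\mathcal B_0$ is covered by Proposition \ref{wkb}.

For the remainder, fix a dyadic $\sigma$ and divide the range of $y$ into intervals $J$ of length $\sigma^2y_0$. The function $\mm=1_J(y)\chi_0(\xi/\sigma)(\mathcal B-\mathcal B_0)$ is supported in an $r$-interval of length $O(\rho\sigma^2)$, and these intervals have bounded overlap as $J$ varies. By \eqref{tr} and \eqref{B}, $\|1_{I_0}\mm a\|_*\lesssim\hbar\sigma^{-3}\CC(\lambda_0)$. We sum over $J$ using \eqref{overlap} and the orthogonality of the data. We then sum over $\sigma\gtrsim\hbar^{1/3}$. The conjugate terms are handled in the same way.

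\emph{Step 2: pointwise bounds for the rest.} Put $\Delta=\rho\hbar^{2/3}$, and define $r_*$ by $z(r_*)=1$. We claim that, on the part of $I_0$ where $z\ge1$ or $\xi\le2\sigma_0$,
\begin{equation}\label{airy}
|F|+\Delta|F'|\lesssim\hbar^{-1/6}\exp(-c|r-r_*|/\Delta).
\end{equation}
At the point where $\xi=2\sigma_0$, \eqref{B} shows that $(\hbar^{1/6}F_+,\hbar^{-1/6}F_-)$ is bounded. By \eqref{Fpm}, this vector solves a linear system with coefficients $O(1/\Delta)$ on $|r-r_*|\lesssim\Delta$. This proves \eqref{airy} there.

For $r\le r_*-\Delta$ we have $z^2-1\sim(r_*-r)/\rho$, and Lemma \ref{ode}(b) gives
\[
|F|\lesssim\hbar^{-1/6}\exp\big(-c((r_*-r)/\Delta)^{3/2}\big).
\]
The bound on $F_-'$ follows from \eqref{Fpm}. Since $F_-$ increases, we have $F_+'(r)\lesssim\lambda F_-(r)\le F_+(r+\Delta)/\Delta$. This proves \eqref{airy}.

\emph{Step 3: summation.} Let $J$ be a $y$-interval of length $\hbar^{2/3}y_0$. Choose $I\subset I_0$ of length $\Delta$ on which $2\sigma_0\le\xi\lesssim\sigma_0$ for all $y\in J$. On $I\times J$, the function $\mm=\hbar^{-1/6}/a$ satisfies $|\mm|+\Delta|\partial_r\mm|\lesssim1$. Hence \eqref{tr} gives
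\begin{equation}\label{trace}
\|\hbar^{-1/6}1_I(r)1_J(y)\|_*\lesssim\CC(\lambda_0).
\end{equation}
The left side depends on $I$ only through $\|\varphi^{-d\delta}\|_{L^q(I)}$. So \eqref{trace} holds for \emph{every} interval $I\subset I_0$ of length $\Delta$.

Divide $I_0$ and the range of $y$ into such intervals, and let $r_J=\varphi^{-1}(\inf J)$. The points $r_J$ are $c\Delta$-separated. By \eqref{tr}, \eqref{airy} and \eqref{trace},
\[
\|1_I1_J(1-\chi(\xi/\sigma_0))e\|_*\lesssim\CC(\lambda_0)\exp(-c\operatorname{dist}(I,r_J)/\Delta).
\]
We conclude with \eqref{overlap} and Schur's test in $(I,J)$.
\end{proof}

\subsection{The inner zone}

Let $I_-=\{x\le\frac12\}$ if $\hbar\le\hbar_0$, and $I_-=(0,r_1]$ otherwise.

\begin{proposition}\label{inner}
If $\hbar_0$ is small and $L\ge L_0$ with $L_0$ large, then $\|1_{I_-}e\|_*\lesssim\CC(\lambda_0)$, except possibly when $\varphi'$ is unbounded and $\lambda_0\le1$. In that case $\|1_{I_-}e\|_*\lesssim\CC(\lambda_0)+\lambda_0^{1/2}(\lambda_0v)^{-1/p}$.
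\end{proposition}

\begin{proof}
Put $V=L/\varphi$ and $\s(r)=\int_r^{r_0}V$. There is $c_1>0$, depending only on $C_0$, such that
\[
|F|\lesssim\exp(-2c_1\s)\qquad\text{on }I_-.
\]
Indeed, $\lambda\sqrt{z^2-1}\gtrsim V$ on $\{x\le\frac34\}$, and the integrals of $V$ over $\{\frac12\le x\le\frac34\}$ and over $I_0$ are both comparable to $1/\hbar$. If $\hbar\le\hbar_0$, the claim follows from Lemma \ref{ode}(b) and $|F(r_*)|\lesssim\hbar^{-1/6}$. If $\hbar>\hbar_0$, then $|(\log|F|)'|\le\mu W$ shows that $|F|\sim1$ on $I_0$, and Lemma \ref{ode}(b) applies again.

We also have $|F'|\lesssim V|F|$ on $I_-$. So \eqref{tr}, with $\mm=e\exp(c_1\s)$, and \eqref{bern} give
\begin{equation}\label{Q}
\|1_{I_-}e\|_*\lesssim\lambda_0^{1/2}(\lambda_0v)^{-1/p}Q,\qquad Q^q=\int_{\s(I_-)}V^{qd\delta-1}\exp(-qc_1\s)\,d\s.
\end{equation}
On $I_-$ we have $\s\ge-C$ and $V\gtrsim\lambda_0$, with $V\sim\lambda_0$ where $\s\le0$. If $qd\delta\le1$, this gives $Q\lesssim\lambda_0^{d\delta-1/q}$, which implies the bound $\CC(\lambda_0)$.

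Suppose now that $qd\delta>1$. We use $dV/d\s=\varphi'/\varphi=V\varphi'/L$, with $V=\lambda_0$ at $\s=0$. If $\hbar\le\hbar_0$, then (H1) gives $V\le\lambda_0\exp(C_0\hbar_0\s)$. For small $\hbar_0$ we again get $Q\lesssim\lambda_0^{d\delta-1/q}$.

The case $\hbar>\hbar_0$ does not occur if $\varphi'$ is bounded and $L_0$ is large. When it does occur, (H3) gives $dV/d\s\le C_0(1+V/L)$. Hence $V\le(\lambda_0+C_0\s)\exp(C_0\s/L)$ for $\s\ge0$. For large $L_0$ we obtain $Q\lesssim(1+\lambda_0)^{d\delta-1/q}$, which finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We first record the size of $\RR$. The function $E$ is increasing, satisfies $E(2r)\lesssim E(r)$, and is comparable to $r^{\mu_0}$ near $0$. Hence
\begin{equation}\label{Rsize}
\RR(R)\sim R^{-1/2}\big\|\varphi^{-d\delta}E/E(R)\big\|_{L^q((0,R),dr)}.
\end{equation}
This is finite exactly when $\mu_0>\frac d2-\frac nq$. In that case $\RR(R)\sim R^{-n\delta}$ for $R\lesssim1$, and
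\begin{equation}\label{Rbounds}
R^{-1/2}E(R)^{-1}\lesssim\RR(R)\lesssim R^{-1/2}+R^{-n\delta}\qquad\text{for }R\ge1.
\end{equation}
For the upper bound we use $\int_1^RW(E/E(R))^q\,dr\le1/(q\mu_0)$ if $qd\delta\ge1$, and $\varphi\gtrsim r$ otherwise. Since $n\delta\ge2/p$, it follows that $R^{1/p}\RR(R)$ is bounded on $R\ge1$, and so is $R^{2/p}\RR(R)$ when $p\ge4$.

If $\kappa>\kappa_+$, then $E(r)/E(R)\lesssim(r/R)^{\mu_0/\kappa}$ for $1\le r\le R$, and \eqref{Rsize} gives
\[
\RR(R)\lesssim R^{-1/2-\mu_0/\kappa}\log(2R)+R^{-n\delta}.
\]
If $\kappa<\kappa_-$, then $E(R)\lesssim R^{\mu_0/\kappa}$, so $\RR(R)\gtrsim R^{-1/2-\mu_0/\kappa}$. These bounds show that Corollary \ref{cor} follows from Theorem \ref{main}.

\medskip
\noindent\emph{Sufficiency.} Suppose first that $u_0$ is spectrally supported in $\lambda_0\le|\D|\le2\lambda_0$. The blocks with $L\ge L_0$ are estimated by \eqref{outer} and Propositions \ref{turn} and \ref{inner}. They are summed with \eqref{LPK} and Minkowski's inequality.

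Finitely many eigenvalues $\mu$ remain, and we treat them one at a time. Take $R=C_1/\lambda_0$, with $C_1\ge1$ so large that $R\ge r_1$ for the blocks concerned. On $r\ge R$ we use \eqref{outer}. On $(0,R]$ we use \eqref{tr} with $\mm=eE_\mu(R)/E_\mu$, Lemma \ref{ode}(c) and \eqref{bern}. Since $E_\mu/E_\mu(R)\le E/E(R)$ there, \eqref{Rsize} gives the bound $(\lambda_0v)^{-1/p}\RR(R)$. Altogether,
\begin{equation}\label{dyadic}
\frac{\|e^{-it\tau(|\D|)}u_0\|_{L^pL^q}}{\|u_0\|_{L^2}}\lesssim\CC(\lambda_0)+(\lambda_0v)^{-1/p}\RR(C_1/\lambda_0)+\varepsilon\lambda_0^{1/2}(\lambda_0v)^{-1/p}.
\end{equation}
Here $\varepsilon=1$ if $\varphi'$ is unbounded and $\lambda_0\le1$, and $\varepsilon=0$ otherwise.

Under the conditions of the theorem, the right side is $O(\an{\lambda_0}^\gamma)$. For $\lambda_0\ge1$, the second term is $O(\CC(\lambda_0))$. For $\lambda_0\le1$, we have $\lambda_0v=\lambda_0$ if $m=0$ and $\lambda_0v\sim\lambda_0^2$ if $m\ne0$. The second term is then bounded, by \eqref{Rbounds} or by hypothesis. The third term is bounded if $m=0$ or $p\ge4$. Finally, if $\varphi'$ is unbounded, then $\kappa_-=\infty$ by (H1), and the condition in (ii) forces $p\ge4$.

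To sum over $\lambda_0$ we use Littlewood--Paley theory in \emph{time}, which requires no $L^q$ spectral theory on $\Sigma$. Since $2\le p,q<\infty$, the mixed norm Littlewood--Paley inequality \cite{BCP} and Minkowski's inequality give
\[
\|u\|_{L^pL^q}^2\lesssim\sum_j\|\chi_0(2^{-j}i\partial_t)u\|_{L^pL^q}^2.
\]
Apply this to $u=e^{-it(\tau(|\D|)-|m|)}u_0$, with $u_0$ compactly supported in the spectral variable $\lambda>0$. Each cutoff becomes the multiplier $\chi_0(2^{-j}(\tau(|\D|)-|m|))$ on the data. This multiplier lives on $O(1)$ dyadic intervals in $\lambda$, because $\tau-|m|$ is convex and vanishes at $0$. So \eqref{dyadic}, orthogonality and density prove \eqref{str}.

\medskip
\noindent\emph{Necessity.} Let $A\psi=\mu_0\psi$ and $\lambda_0\le1$. Consider
\[
u=\varphi^{-d/2}\int_{\lambda_0}^{2\lambda_0}e^{-it\tau(\lambda)}f(r,\lambda)\,d\lambda\ \psi,\qquad\|\an{\D}^\gamma u(0)\|_{L^2}\sim\lambda_0^{1/2}.
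\]
Put $R=\pi/(8\lambda_0)$. By Lemma \ref{ode}(c), $f\sim E/E(R)$ on $(0,R]$. For $|t|\ll(\lambda_0v)^{-1}$ the phase is nearly constant in $\lambda$. Thus $|u|\gtrsim\lambda_0\varphi^{-d/2}|\psi|E/E(R)$ for these $t$ and $r\le R$. By \eqref{Rsize}, the estimate \eqref{str} forces $(\lambda_0v)^{-1/p}\RR(R)\lesssim1$. This implies the conditions in (i) and (ii). \qed

\section{The case of linear growth}\label{linear}

\subsection{Proof of Theorem \ref{partial}}

Now $\rho\sim y_0$, $L\sim|\mu|$ and $\hbar\sim1/L$. Let $\|\cdot\|_*$ be defined with a single term in $T_a$, and with $\psi_j$ replaced by $1$. Lemma \ref{transfer} remains valid. The proofs of \eqref{outer} and Proposition \ref{turn} use Proposition \ref{wkb} only through its conclusion. In \eqref{Q} we gain a factor $\exp(-cL)$, because $\s\gtrsim L$ on $I_-$. For the upper bound it therefore suffices to prove Proposition \ref{wkb} with the extra factor $L^{1/p-(n-1/2)\delta}$.

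Split $a$ into dyadic pieces on which $\xi\sim\sigma$ and $\varphi\sim xy_0$. Thus $x\sim1$ in the turning zone, and $\sigma\sim1$ in the outer zones. Let $\V(t)$ be the corresponding operator with values in $L^2(dr)$, which is bounded by the energy estimate. The kernel of $\V(t)\V(0)^*$ is an integral in $\lambda$ with amplitude $O(\sigma^{-1})$. The first two derivatives of its phase are
\[
-t\tau'(\lambda)+\ell,\qquad-t\tau''(\lambda)-\lambda^{-1}\int_{r'}^rz^2\xi^{-3}ds,\qquad\text{where }\ell=\int_{r'}^r\xi^{-1}ds=O(\sigma xy_0).
\]
Put $t_*=\sigma xy_0/v$.

Suppose that $\ell$ has the sign of $t$ and $|\ell|\sim v|t|$. Then $|t|\lesssim t_*$, and the two terms of the second derivative have the same sign. Their sum has size at least $c|t|(\tau''(\lambda_0)+v/(\lambda_0x^2\sigma^2))$, and we apply van der Corput's lemma. In the opposite case, integration by parts gives the bound $\lambda_0\sigma(1+\lambda_0\sigma^2v|t|)^{-N}$, and we note that $\lambda_0\sigma^2vt_*\gtrsim1$. In both cases the kernel is
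\[
O\big(B|t|^{-1/2}(1+|t|/t_*)^{-N}\big),\qquad B=(\lambda_0/v)^{1/2}x^{1-\nu}\an{\lambda_0}^\nu.
\]
Interpolate with the energy bound and apply Young's inequality in time, noting that $p\delta/2<1$. The $TT^*$ argument then bounds $\V$ in $L^pL^q(dr)$ by $CB^\delta t_*^{1/p-\delta/2}$. After multiplication by the weight $(xy_0)^{-d\delta}$, this becomes a constant times
\[
\CC(\lambda_0)\,L^{\frac1p-(n-\frac12)\delta}\,\sigma^{(d+\nu-1)\delta/2}\,x^{-(d+\nu-1)\delta/2}.
\]
The sums over $\sigma\lesssim1$ and $x\gtrsim1$ converge. We sum over $\lambda_0$ as before.

For the lower bound, we note a consequence of \eqref{Z}. For any $M_1\ge2$,
\begin{equation}\label{far}
f+ig=\mathcal A_\infty e^{i\lambda S}+O(1/M_1)\qquad\text{on }\{x\ge M_1\},
\end{equation}
where $\mathcal A_\infty(\lambda,\mu)$ has modulus one and the implicit constant is absolute. Fix $M_1$ large and then $\varepsilon$ small. Take $\lambda_0=1$ and
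\[
u=\varphi^{-d/2}\int_1^{1+\varepsilon L^{-1/2}}e^{-it\tau}\bar{\mathcal A}_\infty F\,d\lambda,\qquad\|u(0)\|_{L^2_\varphi}\sim L^{-1/4}.
\]
For $M_1\le x\le2M_1$ and $|t|\lesssim L$, the phase $-t\tau+\lambda S$ has second derivative $O(L)$. It is therefore nearly constant in $\lambda$ when $|tv-\int_{r_1}^r\xi^{-1}ds|\le L^{1/2}$. For $t$ in an interval of length comparable to $L$, this gives $|u|\gtrsim L^{-d/2-1/2}$ on an $r$-interval of length comparable to $L^{1/2}$. Hence $C_\mu\gtrsim L^{1/p-d\delta-\delta/2}$, as claimed. \qed

\subsection{Proof of Theorem \ref{sphere}}

Assumptions \textbf{(H)} hold and $\mu_0=d/2$. If $m\ne0$, then $\mu_0/\kappa_+>\frac12$. By Theorem \ref{main} and Corollary \ref{cor}, \eqref{str} holds for all admissible triples.

In Cartesian coordinates, the metric is uniformly equivalent to the Euclidean one and has two bounded derivatives. Local elliptic estimates and duality therefore give
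\[
\|u\|_{W^{1,q}}\lesssim\|\D_mu\|_{L^q}+\|u\|_{L^q},\qquad\|(\D_m+i)u\|_{W^{-1,q}}\lesssim\|u\|_{L^q}.
\]
Since $\D_m$ commutes with the flow, we get
\[
\|e^{-it\D_m}u_0\|_{L^pW^{s,q}}\lesssim\|\an{\D}^{\gamma+s}u_0\|_{L^2}
\]
for $s=-1,0,1$, and then for $|s|\le1$ by interpolation. Take $s=\frac1q-\frac1p$, so that $\gamma+s=\frac12$. Interpolating $\|\D u\|_{L^2}\lesssim\|u\|_{H^1}$ gives $\|\an{\D}^{1/2}u_0\|_{L^2}\lesssim\|u_0\|_{H^{1/2}}$. Finally, the weight is bounded and Lipschitz, so it is a multiplier on $W^{s,q}$. \qed

\appendix
\section{Comments on the non-trapping condition}

We prove Proposition \ref{trap} with Knapp-type examples. Related constructions for the Schr\"odinger equation appear in \cite{Ch}. Here $\frac1p=\frac{d\delta}2$ and $\gamma=\frac{(n+1)\delta}2$.

Write the flat Dirac operator as $-i\sum\alpha_j\partial_j$, so that $i\Gamma=\sum\alpha_j\omega_j$. Choose a unit vector $\psi_*$ in the kernel of the nilpotent matrix $\alpha_1+i\alpha_2$. Put
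\[
\psi_k=(\omega_1+i\omega_2)^k\psi_*,\qquad\phi=\arg(\omega_1+i\omega_2),\qquad\omega''=(\omega_3,\dots,\omega_n).
\]
The spinor $r^k\psi_k$ is harmonic on $\R^n$. By \eqref{polar}, $A\psi_k=\mu_k\psi_k$ with $\mu_k=k+d/2$. Also $\|\psi_k\|_{L^2}^2\sim k^{-(n-2)/2}$.

\medskip
\noindent\emph{Case 1: $\varphi'$ vanishes somewhere.} Let $r_0$ be its first zero, and put $W_0=W(r_0)$. Then $\varkappa^2:=W_0W''(r_0)\ge0$. Fix $T\ge1$, and let $\chi_*$ be a cutoff equal to $1$ near $r_0$. Set
\[
\varrho=\varkappa+\frac1T,\qquad f_k=\chi_*(r)\exp\big(-\varrho\mu_k(r-r_0)^2/2\big),\qquad\tau_k=\mu_kW_0+\frac\varkappa{2W_0}.
\]
Taylor's formula gives $\|(m^2+H_{\mu_k}-\tau_k^2)f_k\|\lesssim\mu_k(T^{-1}+o(1))\|f_k\|$ as $k\to\infty$. Hence $\|((m^2+H_{\mu_k})^{1/2}-\tau_k)f_k\|\lesssim T^{-1}\|f_k\|$ for large $k$. Put
\[
\tilde u(t)=\varphi^{-d/2}\sum_k\chi_0(k/L)e^{-it\tau_k}f_k\psi_k,\qquad u(t)=e^{-it\tau(|\D|)}\tilde u(0).
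\]
For large $L$ and $|t|\le cT$, we obtain $\|u(t)-\tilde u(t)\|_{L^2}\le\frac12\|\tilde u(t)\|_{L^2}$.

Let $\mathsf v=\varrho^{-1/2}L^{-(n+1)/2}$. By orthogonality, $\|\tilde u(t)\|_{L^2}\sim L\mathsf v^{1/2}$ and $\|\an{\D}^\gamma u(0)\|_{L^2}\lesssim L^{\gamma+1}\mathsf v^{1/2}$. Summation by parts in $k$ gives
\[
|\tilde u|\lesssim L(1+L|1-\varsigma|)^{-N},\qquad\varsigma=(\omega_1+i\omega_2)\exp\big(-itW_0-\varrho(r-r_0)^2/2\big).
\]
Therefore $\|\tilde u(t)\|_{L^{q'}}\lesssim L\mathsf v^{1/q'}$. Pairing $u$ with $\tilde u$, we find $\|u(t)\|_{L^q}\gtrsim\mathsf v^{-\delta}\|u(0)\|_{L^2}$ for $|t|\le cT$. The constant in \eqref{str} is then at least $cT^{1/p}\varrho^{\delta/2}\ge cT^{(n-2)\delta/2}$. As $T$ is arbitrary, \eqref{str} fails.

\medskip
\noindent\emph{Case 2: $\varphi'>0$ everywhere.} Now (H2) holds on $[0,\infty)$. It gives $\varphi'\gtrsim\varphi^{-C_0}$ for large $r$, so $\varphi\to\infty$. This is all that Lemma \ref{ode}(a), Lemma \ref{ode}(d) and \eqref{far} require.

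Fix $r_0$ and put $y_0=\varphi(r_0)$ and $\lambda_0=L/y_0$, with $L\to\infty$. Fix $M_1$ large and then $\varepsilon$ small, both independent of $r_0$. Let $J_k=\{\lambda:|\mu_k/\lambda-y_0|\le\varepsilon\hbar^{1/2}y_0\}$ and
\[
u=\varphi^{-d/2}\sum_{L\le k\le2L}\int_{J_k}e^{-it\tau}\bar{\mathcal A}_\infty(f\psi_k-g\Gamma\psi_k)\,d\lambda,\qquad\|u(0)\|_{L^2}^2\sim L^{2-n/2}\lambda_0\hbar^{1/2}.
\]
Applying $1+i\Gamma$ turns the bracket into $(f+ig)(1+i\Gamma)\psi_k$. Since $\an{\alpha_j\psi_*,\psi_*}=0$ for $j=1,2$, we have $|(1+i\Gamma)\psi_*|\sim1$ for small $\omega''$.

By \eqref{far}, the phase on $M_1\le x\le2M_1$ is $\lambda(S(r,y)+y\phi-t)-\frac d2\phi+o(1)$ for bounded $t$. There $\partial_y^2S=O(\rho/y_0^2)$. So the phase is nearly constant in $(k,\lambda)$, and $|\psi_k|\sim1$, on the set
\[
|S(r,y_0)+y_0\phi-t|\le\frac\varepsilon{\lambda_0},\qquad|\partial_yS(r,y_0)+\phi|\le\frac1{L\hbar^{1/2}},\qquad|\omega''|\le\frac\varepsilon{L^{1/2}}.
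\]
The map $(r,\phi)\mapsto(S+y_0\phi,\partial_yS+\phi)$ has Jacobian $1/\xi\sim1$. For $t$ in an interval of length comparable to $\rho$, the set thus has volume
\[
\mathsf v\sim y_0^{(n-2)/2}\rho^{1/2}\lambda_0^{-(n+1)/2}.
\]
On it, $|u|\gtrsim y_0^{-d/2}L\lambda_0\hbar^{1/2}\sim\mathsf v^{-1/2}\|u(0)\|_{L^2}$. The constant in \eqref{str} is therefore at least
\[
c\rho^{1/p}\mathsf v^{-\delta}\lambda_0^{-\gamma}\sim\varphi'(r_0)^{-(n-2)\delta/2},
\]
uniformly in $r_0$. Hence $\inf\varphi'>0$. The last assertion of the proposition follows from Theorem \ref{main}. \qed

\end{document}
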